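\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{L}}
\newcommand{\K}{\mathbb{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\nm}[1]{\|#1\|_{\Phi}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\bhead}[1]{\medskip\noindent$\bullet$ \textbf{#1}\ }
\newcommand{\step}[2]{\smallskip\noindent\textsc{Step #1.} \textit{#2}\ }

\begin{document}

\title{\textbf{A short proof of the Global Harnack Principle\\
for local and nonlocal porous medium-type equations\\ in bounded domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bonforte, Figalli and V\'azquez proved two-sided estimates, valid up to the
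boundary, for nonnegative solutions of $\partial_tu+\A u^m=0$, $m>1$, in a
bounded domain. Their class of operators contains the restricted, censored and
spectral fractional Laplacians. We give a short proof of their three Global
Harnack Principles, with the same boundary profiles and the same time factors.

Positivity at all times follows from an elliptic inequality satisfied by a time
average of $u^m$. The weighted mass is bounded below by differentiating the
$m$-th root of the Green potential of $u$. The upper bound takes a single
comparison. The proof needs no smoothing effect, no regularized equation and no
regularity theory.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the boundary behaviour of nonnegative solutions of
\begin{equation}\label{eq}
\partial_tu+\A u^m=0\quad\text{in }(0,\infty)\times\Omega,\qquad u(0)=u_0 .
\end{equation}
Here $m>1$, $\Omega\subset\RR^N$ is a bounded $C^{1,1}$ domain, and $\A$ is a
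linear diffusion operator of order $2s$ with zero Dirichlet conditions. Its Green
function vanishes at the boundary like $\delta^\gamma$, where
$\delta=\operatorname{dist}(\cdot,\partial\Omega)$.

For $\A=-\Delta$, matching upper and lower bounds after a waiting time go back to
Aronson and Peletier \cite{AP}. Bonforte and V\'azquez \cite{BV1,BV2} developed an
approach to nonlocal operators based on the Green function. Bonforte, Figalli and
Ros-Oton \cite{BFR} removed the waiting time for the restricted fractional
Laplacian. The general results, called Global Harnack Principles, are Theorems
6.1--6.3 of Bonforte, Figalli and V\'azquez \cite{BFV}. Their scheme of proof was
extended to non-homogeneous nonlinearities in \cite{BFM}, and the estimates of
\cite{BFR} are the starting point of the recent boundary regularity theory of
Huo, Jin and Xiong \cite{HJX}. Our aim is a simpler proof of the three theorems of
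\cite{BFV}.

\head{Notation.} We set
\[
p=\frac1{m-1},\qquad q=mp=p+1,\qquad \sigma=1\wedge\frac{2sm}{\gamma(m-1)} .
\]
The letters $c,C$ denote positive \emph{universal} constants, which may change
from line to line. They depend only on $N,s,\gamma,m,\Omega$ and on the constants
in the hypotheses made on $\A$. We write $a\asymp b$ for $cb\le a\le Cb$.
Inequalities between functions hold a.e.\ in $\Omega$, hence everywhere for
continuous representatives.

\subsection{Presentation of the estimates}

Let $\Phi\asymp\delta^\gamma$. In \cite{BFV}, $\Phi$ is the first eigenfunction of
$\A$, but the statements do not depend on this choice. Define
\begin{equation}\label{Psi}
\Psi=\begin{cases}
\Phi^{\sigma/m}&\text{if }2sm\ne\gamma(m-1),\\
\Phi^{1/m}(1+|\log\Phi|)^{p}&\text{if }2sm=\gamma(m-1).
\end{cases}
\end{equation}
Let $M=\int_\Omega u_0\Phi>0$, and let $t_*=\kappa_*M^{1-m}$ with $\kappa_*$
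universal. The results, stated precisely in Section \ref{sec.GHP}, are as follows.

\smallskip\noindent$\bullet$ Every solution satisfies $u(t)\le Ct^{-p}\Psi$.

\smallskip\noindent$\bullet$ If the kernel of $\A$ is bounded below, then
$u(t)\ge c\,(1\wedge t/t_*)^{q}\,t^{-p}\Phi^{1/m}$ for all $t>0$. If the kernel
degenerates at the boundary, as it does for the spectral fractional Laplacian, the
same bound holds with $\Phi$ in place of $\Phi^{1/m}$.

\smallskip\noindent$\bullet$ If $2sm>\gamma(m-1)$, then $u(t)\asymp t^{-p}\Psi$
for $t\ge t_*$, whether $\A$ is local or not. In the remaining range, given
two-sided bounds on the Green function, $u(t)\asymp t^{-p}\Psi$ eventually holds
for large data, and it never holds for small data.

\smallskip
Two details in the wording of \cite[Theorem 6.2]{BFV} need adjustment, a
misprinted exponent and the meaning of the waiting time for large data. Section
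\ref{sec.compl} explains both.

\subsection{The method and its relation to earlier work}

The proof in \cite{BFV} rests on three substantial ingredients. The upper bound
uses an absolute $L^\infty$ estimate from \cite{BV2} and a boundary iteration from
the elliptic paper \cite{BFVe}. The lower bounds use a weighted $L^1$ estimate
from \cite{BV2}, which depends on smoothing effects. Positivity at small times
uses a family of nondegenerate problems, the classical regularity of their
solutions, and two arguments at a first contact point. We replace these
ingredients by three observations. Below, $G=\A^{-1}$ and $U=Gu$.

\bhead{Upper bound.} It suffices to treat data $u_0\le n\Phi$. For such data
$A=\|u(t)/\Psi\|_\infty$ is finite from the start, and the inequality
$u^m\le pU/t$ gives $A^m\le CA/t$.

\bhead{Weighted mass.} The same inequality gives
$-\partial_tU^{1/m}\le Ct^{1/m-1}u$. The right-hand side is linear in $u$, and its
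coefficient is integrable at $t=0$. One integration shows that a fixed fraction of
the mass survives for a time of order $M^{1-m}$.

\bhead{Positivity.} The average $w=\int_1^2(2-\tau)^{q}u^m(\tau)\rd\tau$ belongs
to the domain of $\A$ and satisfies
\[
\A w\ge -q\,w^{1/m}.
\]
A single comparison of $w$ with affine functions of $\Phi$ yields both lower bounds
for small times.

\medskip
Several ideas are taken from earlier work. Time monotonicity is due to B\'enilan
and Crandall \cite{BC}, and the bound $u^m\le CU/t$ to \cite{BV1}. Its consequence
for small data, and the proof of the lower bound after a waiting time, are those
of \cite{BFV}. The use of the lower bound on the kernel at an extremum is the key
idea of \cite{BFR,BFV}. Estimates such as Lemma \ref{lem.green} appear in
\cite{BFVe,AGV}, and our handling of sublinear inequalities is in the spirit of
Krasnosel'skii \cite{Kr}. The weight $(2-\tau)^q$ is familiar from the test
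function method \cite{MP}. For fast diffusion, de Pablo, Quir\'os and Ruiz-Cases
\cite{PQR} obtain positivity from a linear elliptic inequality at a fixed time,
and they point out that their argument does not extend to degenerate equations.
Strong maximum principles for nonlocal equations with sublinear terms are studied
in \cite{CNP}.

Apart from the construction of solutions by semigroup theory, the only result we
import is a classical existence theorem of Brezis and Strauss.

\section{The class of operators and their Green potentials}\label{sec.op}

The hypotheses and their labels are those of \cite{BFV}. Let $s,\gamma\in(0,1]$
and $N>2s$.

\bhead{Standing assumptions.} The linear operator $\A$ is densely defined in
$L^1(\Omega)$, and:
\begin{itemize}
\item[(A1)] $\A$ is $m$-accretive in $L^1(\Omega)$;
\item[(A2)] $0\le g\le1$ implies $0\le e^{-t\A}g\le1$;
\item[(K2)] $\A$ has a left inverse $Gg(x)=\int_\Omega\K(x,y)g(y)\rd y$ with
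$c_0\,\delta(x)^\gamma\delta(y)^\gamma\le\K(x,y)\le c_1\Gamma(x,y)$, where
\[
\Gamma(x,y)=|x-y|^{2s-N}\Big(1\wedge\frac{\delta(x)}{|x-y|}\Big)^{\gamma}
\Big(1\wedge\frac{\delta(y)}{|x-y|}\Big)^{\gamma}.
\]
\end{itemize}
These three conditions are always in force. When stated, we also assume
\begin{itemize}
\item[(K4)] $\K\asymp\Gamma$.
\end{itemize}

\bhead{Nonlocality assumptions.} For positivity at small times we suppose that
\begin{equation}\label{kernel}
\A g(x)=\mathrm{P.V.}\int_{\RR^N}\big(g(x)-g(y)\big)K(x,y)\rd y+B(x)g(x),
\qquad K,B\ge0,
\end{equation}
with $g$ extended by zero, and that one of the following holds for
$x,y\in\Omega$:
\begin{itemize}
\item[(L1)] $K(x,y)\ge c_2>0$ and $B=0$;
\item[(L2)] $K(x,y)\ge c_2\,\delta(x)^\gamma\delta(y)^\gamma$ with $c_2>0$.
\end{itemize}
The restricted and censored fractional Laplacians satisfy (L1). The spectral one
satisfies (L2) with $\gamma=1$.

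Formula \eqref{kernel} may be given either of its two usual meanings. In the
\emph{pointwise sense}, it holds at a.e.\ $x$ for each $g\in\dom\A$, and $K$ need
not be symmetric. In the \emph{energy sense}, $K$ is symmetric and $\A$ is the
operator associated with a Dirichlet form
\[
\mathcal E(g,h)=\frac12\iint_{\Omega\times\Omega}
\big(g(x)-g(y)\big)\big(h(x)-h(y)\big)K(x,y)\rd x\rd y+\int_\Omega\tilde Bgh ,
\]
where $\tilde B(x)=B(x)+\int_{\RR^N\setminus\Omega}K(x,y)\rd y$. We treat both.

\begin{thm}[Brezis--Strauss {\cite[Theorem 1]{BS}}]\label{thm.BS}
Let $A$ be a densely defined, $m$-accretive linear operator in $L^1(\Omega)$.
Suppose that $\sup(I+\lambda A)^{-1}g\le0\vee\sup g$ for $\lambda>0$ and
$g\in L^1$, and that $\|g\|_1\le C\|Ag\|_1$ on $\dom A$. Let $\beta$ be a maximal
monotone graph in $\RR\times\RR$ with $0\in\beta(0)$. Then for each $h\in L^1$
there is $g\in\dom A$ with $h-Ag\in\beta(g)$ a.e.
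\end{thm}

This applies to $\A$ by (A1), (A2) and the boundedness of $G$ in $L^1$. Taking
$\beta=0$ shows that $\A$ is onto, so $G$ is a two-sided inverse.

\subsection{Potentials of functions of the distance}

Let $D=\operatorname{diam}\Omega$, so that $\delta\le D/2$.

\begin{lem}\label{lem.green}
Let $\psi:(0,D]\to(0,\infty)$ be continuous, with $\psi(r)\le C\psi(r')$ whenever
$r\le2r'$. Put
\[
I(d)=d^\gamma\int_d^Dr^{2s-\gamma-1}\psi(r)\rd r .
\]
Then $G[\psi(\delta)]\le CI(\delta)$. Under {\rm(K4)}, also
$G[\psi(\delta)]\ge cI(\delta)$.
\end{lem}

\begin{proof}
Fix $x$ and let $d=\delta(x)$. With $r=|x-y|$ we have $\delta(y)\le2(d\vee r)$.
Polar coordinates give
\[
G[\psi(\delta)](x)\le C\int_0^Dr^{2s-1}\Big(1\wedge\frac dr\Big)^\gamma
\psi(d\vee r)\rd r\le Cd^{2s}\psi(d)+CI(d).
\]
The part $d<r<2d$ of the integral $I(d)$ shows that $d^{2s}\psi(d)\le CI(d)$.

For the converse, since $\Omega$ is Lipschitz, there is a universal $\eta>0$ such
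that $\Omega\cap B_r(x)$ contains a ball of radius $2\eta r$ for every $r\le D$.
Hence $E_r=\{y\in\Omega\cap B_r(x):\delta(y)>\eta r\}$ has measure at least $cr^N$.
For $d\le r\le D$ and $y\in E_r$ we have $\eta r<\delta(y)\le2r$ and
$\Gamma(x,y)\ge cr^{2s-N}(d/r)^\gamma$. Therefore
\[
\int_{E_r}\K(x,y)\psi(\delta(y))\rd y\ge c\,d^\gamma r^{2s-\gamma}\psi(r).
\]
Integrate over $(d,D)$ with respect to $\mathrm{d}r/r$. Each $y$ lies in $E_r$
only for $\delta(y)/2\le r<\delta(y)/\eta$, so the left side integrates to at most
$\log(2/\eta)\,G[\psi(\delta)](x)$.
\end{proof}

\head{The weight $\Phi$.} Take $\psi(r)=r^a$ with $a\ge0$, and use
$(d/r)^\gamma\le(d/r)^{(a+s)\wedge\gamma}$ in $I(d)$. This gives
\begin{equation}\label{powers}
G\delta^a\le C\delta^{(a+s)\wedge\gamma}.
\end{equation}
With the lower bound in (K2), we get $G\delta^\gamma\asymp\delta^\gamma$. From now
on we fix $\Phi=G\delta^\gamma/\|G\delta^\gamma\|_\infty$, so that
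\begin{equation}\label{Phi}
0<\Phi\le1,\qquad G\Phi\asymp\Phi\asymp\delta^\gamma,\qquad
\Phi=Gh_0\ \text{ with }\ 0\le h_0\le C\Phi .
\end{equation}
Write $\nm g=\int_\Omega|g|\Phi$. The transposed kernel obeys the same bounds as
$\K$. Thus (K2) and Fubini's theorem give, for $g\ge0$,
\begin{equation}\label{Gmass}
Gg\ge c\nm g\,\Phi,\qquad \nm{Gg}\asymp\nm g .
\end{equation}
A bounded nonnegative eigenfunction $\Phi_1$ is comparable to $\Phi$: from below
by \eqref{Gmass}, and from above by finitely many applications of \eqref{powers}.
So our statements are equivalent to those written with $\Phi_1$.

\begin{lem}\label{lem.Psi}
The bounded function $\Psi$ in \eqref{Psi} satisfies $\Psi\ge\Phi^{1/m}$ and
$G\Psi\le C\Psi^m$. Under {\rm(K4)}, $G\Psi\asymp\Psi^m$.
\end{lem}

\begin{proof}
The first inequality holds because $\Phi\le1$ and $\sigma\le1$. Next,
$\Psi\asymp\psi(\delta)$ with $\psi$ as in the table, where $\ell(r)=\log(eD/r)$.
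\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
\text{range}&\psi(r)&r^{2s-\gamma}\psi(r)&I(d)\asymp\\ \hline
2sm>\gamma(m-1)&r^{\gamma/m}&\text{a positive power of }r&d^\gamma\\
2sm=\gamma(m-1)&r^{\gamma/m}\ell(r)^p&\ell(r)^p&d^\gamma\ell(d)^{q}\\
2sm<\gamma(m-1)&r^{2sp}&r^{2sq-\gamma},\text{ a negative power}&d^{2sq}
\end{array}
\]
In each row $I(d)\asymp\psi(d)^m$ for $d\le D/2$, and Lemma \ref{lem.green}
applies.
\end{proof}

\section{Background on weak dual solutions}\label{sec.sol}

As in \cite{BFV}, \emph{solution} means minimal weak dual solution with datum
$u_0\ge0$, $M=\nm{u_0}<\infty$. We assume $M>0$, and we recall the construction.

By Crandall and Pierre \cite{CP}, under (A1) and (A2) each nonnegative integrable
datum has a unique mild solution, the limit of the implicit Euler scheme. Mild
solutions are ordered like their data, they contract in $L^1$, and they include
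the strong solutions. The minimal weak dual solution $u$ is the limit of the mild
solutions whose data are bounded and increase to $u_0$. It does not depend on the
approximating sequence \cite[Theorems 4.4 and 4.5]{BV2}. We use the following
properties, with $U(t)=Gu(t)$.

\bhead{Comparison and approximation.} Ordered data have ordered solutions. The
solutions with data $u_0\wedge n\Phi$ increase to $u$.

\bhead{The dual equation.} For every $t>0$,
\begin{equation}\label{dual}
U(t)+\int_0^tu^m(\tau)\rd\tau=Gu_0 .
\end{equation}
This is the weak dual formulation in integrated form. For bounded data it comes
from applying $G$ to the Euler scheme, and it extends to all data by monotone
convergence. For a.e.\ $x$, we may therefore take $U(\cdot,x)$ absolutely
continuous and nonincreasing on $[0,\infty)$, with $\partial_tU=-u^m$.

\bhead{Scaling and time monotonicity.} The solution with datum $\mu u_0$ is
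$\mu u(\mu^{m-1}t)$. Comparing it with $u$ for $\mu\ge1$, as in \cite{BC}, gives
\begin{equation}\label{mono}
\tau^pu(\tau)\le t^pu(t)\qquad\text{for }0<\tau\le t .
\end{equation}
Hence $U(t)\ge\int_t^\infty u^m(\tau)\rd\tau\ge u^m(t)\int_t^\infty(t/\tau)^q\rd\tau$,
that is,
\begin{equation}\label{basic}
u^m(t)\le\frac pt\,U(t)\le\frac pt\,Gu_0 .
\end{equation}

\bhead{Separate variables.} If $S\ge0$ is bounded and $S^m=p\,GS$, then
$(T+t)^{-p}S$ is a strong solution for each $T>0$. So it is the solution with
datum $T^{-p}S$.

\section{Upper boundary estimates}

\begin{thm}[Absolute upper bound]\label{thm.upper}
Every solution satisfies
\begin{equation}\label{upper}
u(t)\le Ct^{-p}\,\Psi,\qquad U(t)\le Ct^{-p}\,\Psi^m\qquad\text{for all }t>0 .
\end{equation}
Moreover, for any $n>0$,
\begin{equation}\label{small}
u_0\le n\Phi\quad\Longrightarrow\quad u^m(t)\le Cn\,\Phi/t\qquad\text{for all }t>0.
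\end{equation}
\end{thm}

\begin{proof}
Estimate \eqref{small} follows from \eqref{basic} and $G\Phi\le C\Phi$. By
approximation, it suffices to prove \eqref{upper} when $u_0\le n\Phi$, with $C$
independent of $n$. In that case $A=\|u(t)/\Psi\|_\infty$ is finite, by
\eqref{small} and $\Psi^m\ge\Phi$. Now \eqref{basic} and Lemma \ref{lem.Psi} give
\[
u^m(t)\le\frac pt\,U(t)\le\frac{pA}t\,G\Psi\le\frac{CA}t\,\Psi^m .
\]
Thus $A^m\le CA/t$, so $A\le Ct^{-p}$. Both bounds in \eqref{upper} follow.
\end{proof}

\head{Remark.} The proof uses only that $\Psi\ge\Phi^{1/m}$ and $G\Psi\le C\Psi^m$.

\section{Lower bounds}

There are three lower bounds. We state them first. The universal constant
$\kappa_*$ in $t_*=\kappa_*M^{1-m}$ is fixed in Section \ref{ssec.last}.

\begin{thm}[Positivity at all times]\label{thm.all}
Let $\Theta=\Phi^{1/m}$ if {\rm(L1)} holds, and $\Theta=\Phi$ if {\rm(L2)} holds.
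Then
\[
u(t)\ge c\Big(1\wedge\frac t{t_*}\Big)^{q}t^{-p}\,\Theta\qquad\text{for all }t>0 .
\]
\end{thm}

\begin{thm}[Large times]\label{thm.late}
If $2sm>\gamma(m-1)$, then $u(t)\ge ct^{-p}\Phi^{1/m}$ for all $t\ge t_*$.
\end{thm}

\begin{thm}[Large data]\label{thm.big}
If {\rm(K4)} holds and $u_0\ge\kappa_0\Psi$ for some $\kappa_0>0$, then
$u(t)\ge c\,(\kappa_0^{1-m}+t)^{-p}\Psi$ for all $t>0$.
\end{thm}

\subsection{Persistence of the weighted mass}

\begin{lem}\label{lem.mass}
There is a universal $\varepsilon_0>0$ such that $\nm{u(t)}\ge cM$ for
$0\le t\le t_0:=\varepsilon_0M^{1-m}$.
\end{lem}

\begin{proof}
Since $U(t)\le U(0)$, \eqref{Gmass} gives $\nm{u(t)}\le CM$ for all $t$. For a.e.\
$x$, as long as $U(\cdot,x)$ is positive, \eqref{dual} and \eqref{basic} give
\[
-\partial_tU^{1/m}=\frac um\Big(\frac{u^m}U\Big)^{1-1/m}\le C\,t^{1/m-1}\,u .
\]
If $U(\cdot,x)$ reaches zero, it stays there. Integrating in time and against
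$\Phi$, we obtain
\[
\nm{U(0)^{1/m}}\le\nm{U(t)^{1/m}}+CMt^{1/m}.
\]
The left side is at least $cM^{1/m}$, because $U(0)\ge cM\Phi$. By H\"older's
inequality and \eqref{Gmass}, $\nm{U(t)^{1/m}}\le C\nm{u(t)}^{1/m}$. Hence
\[
\nm{u(t)}^{1/m}\ge M^{1/m}\big(c-C(tM^{m-1})^{1/m}\big),
\]
and it remains to take $\varepsilon_0$ small.
\end{proof}

\subsection{An elliptic lower bound}

Put $\omega=1$ under (L1) and $\omega=\Phi$ under (L2). In both cases, for a
universal $\kappa>0$,
\[
\Phi\le\omega\le1,\qquad K(x,y)\ge\kappa\,\omega(x)\omega(y)\quad\text{in }\Omega\times\Omega.
\]
At a nonnegative maximum of a smooth function $z$, formula \eqref{kernel} gives
$\A z\ge-\kappa\omega\int z\omega$. The next lemma is the corresponding statement
without smoothness.

\begin{lem}[Maximum principle]\label{lem.max}
Let $z=Gh$ with $h\in L^\infty(\Omega)$, and let $k\ge0$ be a constant. If
$h<-\kappa\,\omega\int_\Omega z\omega$ a.e.\ on $\{z>k\}$, then $z\le k$.
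\end{lem}

\begin{proof}
\textit{Energy sense.} The function $g=(z-k)_+$ is a normal contraction of $z$, so
it lies in the domain of $\mathcal E$. Both integrands in $\mathcal E(z,g)$ are
nonnegative, and $zg\ge0$. Hence
\[
\int hg=\mathcal E(z,g)\ge\frac\kappa2\iint\big(z(x)-z(y)\big)\big(g(x)-g(y)\big)
\omega(x)\omega(y)\rd x\rd y\ge-\kappa\int z\omega\int g\omega .
\]
By the hypothesis on $h$, this forces $g=0$.

\textit{Pointwise sense.} We solve an obstacle problem. Apply Theorem
\ref{thm.BS} with $\beta(r)=\{0\}$ for $r<k$, $\beta(k)=[0,\infty)$, and
$\beta(r)=\emptyset$ for $r>k$. We get $v\in\dom\A$ such that $v\le k$, the
function $\nu=h-\A v$ is nonnegative, and $v=k$ on $\{\nu>0\}$. Note that
$z=v+G\nu$.

Suppose that $\nu\not\equiv0$. Then $z>v$ a.e., by \eqref{Gmass}. At a.e.\
$x\in\{\nu>0\}$ we thus have $z(x)>v(x)=k$. The integrand in \eqref{kernel} for
$\A v(x)$ is nonnegative there, so
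\[
h(x)\ge\A v(x)\ge\kappa\,\omega(x)\int(k-v)\omega\ge-\kappa\,\omega(x)\int z\omega .
\]
This contradicts the hypothesis. Hence $\nu=0$ and $z=v\le k$.
\end{proof}

\begin{lem}\label{lem.hopf}
Let $w=Gh\ge0$ with $h\in L^\infty(\Omega)$ and $h\ge-q\,w^{1/m}$. Then
$w^{1/m}\ge c\,(1\wedge\nm w)\,\Theta$, with $\Theta$ as in Theorem \ref{thm.all}.
\end{lem}

\begin{proof}
Let $a=1\wedge\nm w$, which we may assume positive, and $b=\varepsilon a$ with
$\varepsilon\in(0,1]$ to be chosen. We claim that, for constants
$0\le\theta\le mb$ and $k\ge0$,
\begin{equation}\label{claim}
\theta\Phi-k\le(b\omega)^m\ \text{ in }\Omega\quad\Longrightarrow\quad
\theta\Phi-k\le w\ \text{ in }\Omega .
\end{equation}
Indeed, let $z=\theta\Phi-w=G(\theta h_0-h)$, with $h_0$ as in \eqref{Phi}. On
$\{z>k\}$ we have $w<(b\omega)^m$, and so
\[
\theta h_0-h\le C\theta\Phi+q\,b\,\omega\le C\varepsilon a\,\omega .
\]
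On the other hand,
$-\int z\omega\ge\nm w-\theta|\Omega|\ge(1-m|\Omega|\varepsilon)a$. For a small
universal $\varepsilon$, Lemma \ref{lem.max} applies and proves \eqref{claim}.

Under (L1), take $\theta=b^m$ and $k=0$. This gives $w\ge b^m\Phi$.

Under (L2), take the tangent lines of the convex function $\rho\mapsto(b\rho)^m$.
For $r\in(0,1]$ let $\theta=mb^mr^{m-1}$ and $k=(m-1)b^mr^m$. Then
$\theta\Phi-k\le(b\Phi)^m$, so \eqref{claim} gives $w\ge\theta\Phi-k$. The
supremum over rational $r$ yields $w\ge(b\Phi)^m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.all}}

\step{1}{Reduction.} It suffices to show that
\begin{equation}\label{goal}
u(t)\ge c\,tM^m\,\Theta\qquad\text{for }0<t\le t_0 .
\end{equation}
Indeed, $M^m=(\varepsilon_0/t_0)^q$, so \eqref{goal} says that
$t^pu(t)\ge c(t/t_0)^q\Theta$. By \eqref{mono}, we then have $t^pu(t)\ge c\Theta$
for $t\ge t_0$. The theorem follows, since $\kappa_*$ will be chosen with
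$t_*\ge t_0$.

Both \eqref{goal} and the ratio $t/t_0$ are invariant under the scaling of Section
\ref{sec.sol}. So we may assume that $t=2\le t_0$. In particular $M\le C$.

\step{2}{The time average.} Let
\[
w=\int_1^2(2-\tau)^q\,u^m(\tau)\rd\tau .
\]
Since $u^m=-\partial_\tau U$ and $q-1=p$, an integration by parts gives
\[
w=Gh,\qquad h=u(1)-q\int_1^2(2-\tau)^pu(\tau)\rd\tau .
\]
The function $h$ is bounded by Theorem \ref{thm.upper}. As $mp=q$, Jensen's
inequality bounds the last integral by $w^{1/m}$. Hence $h\ge-q\,w^{1/m}$.

\step{3}{Conclusion.} H\"older's inequality and Lemma \ref{lem.mass} give
$\nm{u^m(\tau)}\ge cM^m$ for $1\le\tau\le2$. Thus $1\wedge\nm w\ge cM^m$. By
\eqref{mono}, $w\le2^qu^m(2)$. Lemma \ref{lem.hopf} now yields
$u(2)\ge cM^m\Theta$, which is \eqref{goal}. \qed

\subsection{Proofs of Theorems \ref{thm.late} and \ref{thm.big}}\label{ssec.last}

\begin{proof}[Proof of Theorem \ref{thm.late}]
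Here $\Psi^m=\Phi$, so $U(t)\le Ct^{-p}\Phi$ by \eqref{upper}. Also
$U(t_0)\ge cM\Phi$, by \eqref{Gmass} and Lemma \ref{lem.mass}. Since
$t_*^{-p}=\kappa_*^{-p}M$, we can fix a universal $\kappa_*\ge\varepsilon_0$ such
that $U(t)\le U(t_0)/2$ for $t\ge t_*$. For such $t$, \eqref{dual} and
\eqref{mono} give
\[
cM\Phi\le U(t_0)-U(t)=\int_{t_0}^tu^m(\tau)\rd\tau
\le\big(t^pu(t)\big)^m\int_{t_0}^\infty\tau^{-q}\rd\tau
=CM\big(t^pu(t)\big)^m . \qedhere
\]
\end{proof}

When $2sm\le\gamma(m-1)$ we simply take $\kappa_*=\varepsilon_0$.

\begin{proof}[Proof of Theorem \ref{thm.big}]
The map $Fv=(p\,Gv)^{1/m}$ preserves order and is homogeneous of degree $1/m<1$.
By Lemma \ref{lem.Psi}, $F\Psi\asymp\Psi$. So for a small universal $\varepsilon$
we have $F(\varepsilon\Psi)\ge\varepsilon\Psi$ and
$F(\varepsilon^{-1}\Psi)\le\varepsilon^{-1}\Psi$. The iterates
$F^j(\varepsilon\Psi)$ then increase to a fixed point $S$ with
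$\varepsilon\Psi\le S\le\varepsilon^{-1}\Psi$. With
$T=(\varepsilon\kappa_0)^{1-m}$ we have $T^{-p}S\le\kappa_0\Psi\le u_0$. By
comparison, $u(t)\ge(T+t)^{-p}S$.
\end{proof}

\section{The Global Harnack Principles}\label{sec.GHP}

We now assemble the bounds. In the three theorems, $\A$ satisfies (A1), (A2) and
(K2), $u$ is the solution with datum $u_0$, and $t_*=\kappa_*\nm{u_0}^{1-m}$. All
constants are universal.

\begin{thm}[Global Harnack Principle I]\label{GHP1}
If {\rm(L1)} holds, then
\[
c\Big(1\wedge\frac t{t_*}\Big)^{\frac m{m-1}}\frac{\Phi^{1/m}}{t^{\frac1{m-1}}}
\le u(t)\le C\,\frac{\Phi^{1/m}}{t^{\frac1{m-1}}}\qquad\text{for all }t>0 .
\]
\end{thm}

\begin{proof}
The lower bound is Theorem \ref{thm.all}. If $2sm>\gamma(m-1)$, the upper bound is
Theorem \ref{thm.upper}. In general, let $z=G1-A\Phi=G(1-Ah_0)$. For a large
universal $A$ we have $1-Ah_0\le1<-\kappa\int z$, so $z\le0$ by Lemma
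\ref{lem.max}. Hence $G\Phi^{1/m}\le G1\le A\Phi$, and the proof of Theorem
\ref{thm.upper} works with $\Phi^{1/m}$ in place of $\Psi$.
\end{proof}

\head{Remark.} This contains the case $\sigma=1$ of \cite[Theorem 6.1]{BFV}, and
it needs no restriction on $s,\gamma,m$. The other case listed there, $\sigma<1$
under additional hypotheses, never occurs; see Proposition \ref{prop.empty}.

\begin{thm}[Global Harnack Principle II]\label{GHP2}
The estimate
\begin{equation}\label{match}
c\,\frac{\Psi}{t^{\frac1{m-1}}}\le u(t)\le C\,\frac{\Psi}{t^{\frac1{m-1}}}
\end{equation}
holds in each of the following situations:
\begin{itemize}
\item[\rm(a)] $2sm>\gamma(m-1)$ and $t\ge t_*$;
\item[\rm(b)] {\rm(K4)} holds, $u_0\ge\kappa_0\Psi$ with $\kappa_0>0$, and
$t\ge\kappa_0^{1-m}$.
\end{itemize}
In contrast, if $2sm\le\gamma(m-1)$ and $u_0\le n\Phi$ for some $n$, then
$u(t)/\Psi\to0$ at $\partial\Omega$ for every $t>0$.
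\end{thm}

\begin{proof}
Combine Theorem \ref{thm.upper} with Theorem \ref{thm.late} for (a), and with
Theorem \ref{thm.big} for (b). The last assertion follows from \eqref{small},
because $\Phi/\Psi^m\to0$ at $\partial\Omega$ in that range.
\end{proof}

\begin{thm}[Global Harnack Principle III]\label{GHP3}
If {\rm(L2)} holds, then
\[
c\Big(1\wedge\frac t{t_*}\Big)^{\frac m{m-1}}\frac{\Phi}{t^{\frac1{m-1}}}
\le u(t)\le C\,\frac{\Psi}{t^{\frac1{m-1}}}\qquad\text{for all }t>0 .
\]
\end{thm}

\begin{proof}
Combine Theorems \ref{thm.upper} and \ref{thm.all}.
\end{proof}

\section{Complements and comparison with the original statements}\label{sec.compl}

\head{The case $\sigma<1$ of the first principle.} In \cite[Theorem 6.1]{BFV} this
case is admitted under the hypotheses of the next proposition. Since $\sigma<1$
implies $\gamma>2s$, the proposition shows that nothing is left to prove.

\begin{prop}\label{prop.empty}
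Assume {\rm(L1)} and $K(x,y)\le C|x-y|^{-N-2s}$. Assume also that $\A$ has an
eigenfunction $\Phi_1\asymp\delta^\gamma$ in $C^\gamma(\overline\Omega)$. Then
$\gamma\le2s$.
\end{prop}

\begin{proof}
Suppose that $\gamma>2s$. The zero extension of $\Phi_1$ is in $C^\gamma(\RR^N)$,
so the integral \eqref{kernel} for $\Phi_1$ converges absolutely, with a bound
independent of $x$. It therefore equals $\A\Phi_1$ a.e., in the energy sense as
well, by Fubini's theorem. The eigenvalue is positive because $G$ preserves
positivity. Splitting the integrand into its positive and negative parts, we get
\[
0\le\A\Phi_1(x)\le C\int_{\RR^N}\frac{\Phi_1(x)\wedge|\xi|^\gamma}{|\xi|^{N+2s}}\rd\xi
-c_2\int_\Omega\big(\Phi_1(y)-\Phi_1(x)\big)_+\rd y .
\]
The first term equals $C\Phi_1(x)^{1-2s/\gamma}$. As $x\to\partial\Omega$, the
right side thus tends to $-c_2\int\Phi_1<0$, a contradiction.
\end{proof}

\head{The hypothesis in the critical case.} For $2sm=\gamma(m-1)$, the condition
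on the datum in \cite[Theorem 6.2]{BFV} is printed as
$u_0\ge\kappa_0\Phi(1+|\log\Phi|)^p$. The first factor $\Phi$ must be
$\Phi^{1/m}$, as in Theorem \ref{GHP2}(b). Indeed, the datum
$u_0=\Phi(1+|\log\Phi|)^p$ is at most $C\delta^{\gamma-s}$. Then $Gu_0\le C\Phi$
by \eqref{powers}, so $u^m(t)\le C\Phi/t$ by \eqref{basic}, and \eqref{match}
fails at every time.

\head{The waiting time for large data.} In \cite[Theorem 6.2]{BFV} the waiting
time is also called $t_*$ in case (b). The comparison argument given there, like
ours, produces a time of order $\kappa_0^{1-m}$. Theorem \ref{thm.big} does give
\eqref{match} for all $t\ge\kappa_*M^{1-m}$, but with a lower constant that
depends on $M/\kappa_0$.

The dependence on $M$ cannot be removed when $2sm\le\gamma(m-1)$. For
$u_0=\kappa_0\Psi+n\Phi$, inequality \eqref{basic} gives
$u^m(t)\le C(\kappa_0\Psi^m+n\Phi)/t$. Hence
\[
\limsup_{x\to\partial\Omega}\ \frac{t^pu(t,x)}{\Psi(x)}\le C(\kappa_0t^p)^{1/m}.
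\]
At $t=\kappa_*M^{1-m}$ the right side tends to zero as $n\to\infty$.

\head{Scope.} The asymptotic and regularity results of \cite{BFV} are applications
of the estimates above, and we have not revisited them. Our argument uses the
homogeneity of $u^m$, so it does not cover the general nonlinearities of
\cite{BFM}.

\end{document}
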